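# Robust synchronization with optimal ultimate bound between two different unknown chaotic systems over a finite-rate channel

Claude

*Autonomous unpublished manuscript*

**Abstract** An adaptive coder and controller are constructed that synchronize two different chaotic systems through a channel of finite rate $R$. They use no model of either system and no bound on the disturbance. Up to an arbitrarily small design tolerance, their ultimate error bound is the smallest that a designer who knows the models could guarantee. This optimal bound is then estimated for a smooth drive with a transitive attractor and disturbances of small size $\mu$. When $R$ is between the topological entropy and the restoration entropy $\Lambda$, the bound lies between two fractional powers of $\mu$. If $R$ also exceeds the growth rates of areas and volumes, the bound is exactly $\mu^{R/\Lambda+o(1)}$. No hyperbolicity is assumed. For the Lorenz system driving the Chen system, the exact law holds between 13.22 and 17.06 bits per unit time.

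## 1 Introduction

Since Pecora and Carroll showed that chaotic oscillators can be synchronized,[1] much work has aimed at doing so with less knowledge of the systems. Cai and Yuan considered two different systems with unknown parameters and a disturbance of unknown bound, and proposed an adaptive controller to keep the error ultimately bounded.[2] Their design uses the parameter matrices of both systems and a global Lipschitz condition. Funnel control[3,4] and deadzone-adapted control[5] achieve any prescribed bound, and the former needs no model. All these controllers receive the exact drive state at every instant, which requires an infinite data rate.

At a finite rate the bound cannot be prescribed freely. Error estimates have been obtained for systems of known structure, also with unknown parameters or bounded disturbances.[6-8] For a known, undisturbed drive, an arbitrarily small error is possible above the topological entropy $H$ and impossible below it.[9-11] Keeping the error proportional to a small initial error requires the restoration entropy $\Lambda$,[12,13] which is often strictly larger.[14] To our knowledge, two questions have remained open: what ultimate bound a persistent disturbance forces when $H<R<\Lambda$, and whether the best bound can be reached without a model.

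In this paper a model-free adaptive scheme is shown to reach the best model-based bound $h^*(\mu,R)$ at every rate, up to a design tolerance. For every smooth drive and $H<R\le\Lambda$ we prove that $h^*=O(\mu^\gamma)$ whenever

$$\gamma<\frac{R-H}{R-H+n(\Lambda-R)},$$

where $n$ is the dimension. On a transitive attractor a bound linear in $\mu$ is impossible below $\Lambda$, and the exact exponent is $\min(1,R/\Lambda)$ once $R$ exceeds the growth rates of areas and volumes. The Lorenz and Chen systems illustrate the results.

## 2 Problem description

The drive and response systems are those of Ref.[2],

$$\dot x=f(x)+F(x)\alpha+d(x,t),\tag{1}$$

$$\dot y=g(y)+G(y)\beta+u(t),\tag{2}$$

where $x,y\in\mathbb R^n$ and $n\ge2$. Write $p=f+F\alpha$ and $q=g+G\beta$. Let $\Omega$ be a compact set containing the drive trajectory. The state $y(0)$ is arbitrary. Vectors carry the Euclidean norm and curves carry the supremum norm.

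A coder observes $x$ and sends one bit at each time $j\tau$, $j=1,2,\dots$. The rate is $R=(\ln2)/\tau$ in natural units. The controller sees only $y$ and the bits received so far. For adaptation, one extra *service bit* is allowed whenever $j$ is a perfect square, which does not change the rate.

**Definition 1** Systems (1) and (2) synchronize with uniform ultimate bound $h$ if every closed-loop trajectory satisfies $\|x(t)-y(t)\|<h$ after some time $T_0$. As in Ref.[2], $T_0$ may depend on the trajectory.

A *$\mu$-solution* is a solution of $\dot x=p(x)+d(t)$ on $[0,\infty)$ with $x(0)\in\Omega$, $d$ measurable and $\|d\|\le\mu$. A *code* consists of two rules. One chooses each bit from the past of $x$, and the other forms an estimate $\hat x(t)$ from the bits received up to time $t$.

**Definition 2** The optimal ultimate bound is

$$h^*(\mu,R)=\inf_{\text{codes}}\ \sup_{\mu\text{-solutions}}\ \limsup_{t\to\infty}\|x(t)-\hat x(t)\|.\tag{3}$$

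The codes in (3) do not use service bits, but they may depend on $p$, $\Omega$ and $\mu$. Any coder and controller give such a code, with $\hat x=y$. Our objectives are to reach $h^*$ without knowing the systems and to determine its size.

## 3 Design of adaptive synchronization controller

Two assumptions are made. None of the quantities in them is known to the designer.

**Assumption 1** Along the drive trajectory, $\|d(x,t)\|\le L_d$.

**Assumption 2** The fields $p$ and $q$ are locally Lipschitz. We write $L$ for a Lipschitz constant of $p$ on the 1-neighborhood of $\Omega$.

Fix a tolerance $\delta\in(0,1]$. The scheme has three parts.

*Adaptation.* The coder rounds $x(j\tau)$ to a point $z_j$ of a fixed lattice, with error at most $\delta/2$. It stores a directed graph, initially empty, whose edges are polygonal arcs $[0,\tau]\to\mathbb R^n$ joining lattice points. The arcs come from a fixed countable dense family.

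At time $(j+1)\tau$ the coder looks for an edge from $z_j$ to $z_{j+1}$ within $2\delta$ of $x(j\tau+\cdot)$. If there is none, it adds one within $\delta$ of this curve, and the curve is called the *witness* of the new edge. Let $w_j$ be the edge found or added. New edges are sent in order through the service bits, as self-delimiting strings beginning with 1. Idle service bits are 0.

*Coding.* An infinite path in a finite graph $\mathcal G$ of this kind defines a curve on $[0,\infty)$. Define $h(\mathcal G)$ as in (3), with paths in place of $\mu$-solutions and with the $j$th bit depending on the first $j$ edges. For each of the countably many graphs, fix a code that is within $\delta$ of $h(\mathcal G)$.

Whenever a new edge has been delivered, both ends restart with the code of the delivered graph, and the coder feeds it the subsequent edges $w_j$. If one of these has not been delivered, the coder sends zeros until the next restart.

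*Control.* Let $M\ge1$ be a Lipschitz constant of the delivered edges. The receiver samples $\hat x$ with period $\delta/(2M)$ and projects each sample onto a ball containing the delivered graph. A continuous reference $\bar y$, initially zero, moves linearly to the newest sample during the next sampling period. The input is

$$u=\frac{v}{1-\|v\|^2},\qquad v=k(t)(\bar y-y),\qquad k(t)=\frac{t}{1+\delta t}.\tag{4}$$

**Theorem 1** Under Assumptions 1 and 2, adaptation stops in finite time, $y$ and $u$ are bounded on $[0,\infty)$, and

$$\limsup_{t\to\infty}\|x-y\|\le h^*\big(L_d+(L+1/\tau)\delta,\ R\big)+7\delta.\tag{5}$$

**Proof** Only finitely many lattice points occur. The witnesses of two edges with the same endpoints are more than $\delta$ apart, and all witnesses are uniformly bounded and uniformly Lipschitz. By the Arzelà-Ascoli theorem only finitely many edges are added. Let $\mathcal G$ be the final graph.

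Take any infinite path $w$ in $\mathcal G$, with witnesses $\chi_0,\chi_1,\dots$. Consecutive edges share a lattice point, so $\|\chi_{j-1}(\tau)-\chi_j(0)\|\le\delta$. Put $\tilde x=\chi_0$ on $[0,\tau]$, and for $j\ge1$ put

$$\tilde x(j\tau+s)=\chi_j(s)+(1-s/\tau)\big(\chi_{j-1}(\tau)-\chi_j(0)\big),\qquad 0\le s\le\tau.$$

Then $\tilde x$ is a $\mu$-solution with $\mu=L_d+(L+1/\tau)\delta$, and it stays within $2\delta$ of $w$. Its restriction to $[0,j\tau]$ depends only on the first $j$ edges. Any code for $\mu$-solutions can therefore be applied to paths, and

$$h(\mathcal G)\le h^*(\mu,R)+2\delta.$$

After the last restart the edges $w_j$ form a path $w$ within $2\delta$ of $x$, and $\limsup\|w-\hat x\|\le h^*+3\delta$. Projection does not increase this error, and interpolation adds at most $\delta$. Hence $\limsup\|x-\bar y\|\le h^*+6\delta$. The reference $\bar y$ is bounded and Lipschitz.

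Since $v(0)=0$, the closed loop has a maximal solution in the region $\|v\|<1$. Fix $t_0>0$ in its interval of existence. For $t\ge t_0$ we have $\|\bar y-y\|\le1/k(t_0)$ and $\dot k/k\le1/t_0$. Thus $q(y)$ is bounded, and for some constant $C$,

$$v^T\dot v=k\,v^T\Big(\frac{\dot k}{k}(\bar y-y)+\dot{\bar y}-q(y)-u\Big)\le k\Big(C-\frac{\|v\|^2}{1-\|v\|^2}\Big).$$

It follows that $\|v\|^2\le\max\{\|v(t_0)\|^2,\,C/(1+C)\}<1$. So the solution is global, $u$ is bounded and $\limsup\|\bar y-y\|\le\delta$. This proves (5). ∎

**Remark 1** Theorem 1 contains the conclusion of Ref.[2]. Apply it with $p$ replaced by 0 and $L_d$ by $B=\sup\|\dot x\|$. Consider the code that serves the coordinates in turn, sends the sign of the error and corrects the estimate by $2nB\tau$. It ultimately keeps each coordinate error within $3nB\tau$. Hence

$$\limsup\|x-y\|\le3n^{3/2}B\tau+7\delta.$$

Any prescribed bound is thus reached at a finite rate, without using $F$ or $G$ and without a global Lipschitz condition.

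**Remark 2** Equation (4) is a funnel controller.[3] Finite abstractions have been used for rate-limited control of known systems.[15] Here the graph is learned from one trajectory, and every path in it is close to a trajectory that the informed designer must also handle.

## 4 Estimate of the optimal ultimate bound

Let $\varphi_t$ be the flow of $p$. Assumption 3 is used throughout this section, and Assumption 4 only for the lower bounds.

**Assumption 3** The field $p$ is $C^\infty$. For some $\mu_0>0$, no disturbance of size at most $\mu_0$ can drive the state out of $\Omega$.

**Assumption 4** The attractor $A=\bigcap_{t\ge0}\varphi_t(\Omega)$ is the $\omega$-limit set of one of its points.

Let $H$ be the topological entropy of $\varphi_1$ on $\Omega$. Write $s_j$ for the product of the $j$ largest singular values of a matrix, and put

$$\omega_j=\lim_{T\to\infty}\frac1T\ln\max_{\Omega}s_j(D\varphi_T),\qquad
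\Lambda=\max(0,\omega_1,\dots,\omega_n),\qquad \Lambda_2=\max(0,\omega_2,\dots,\omega_n).$$

The limits exist by submultiplicativity. The expression for $\Lambda$ is the singular value formula for restoration entropy.[12,13] The number $\Lambda_2$ measures the growth of areas and volumes but not of lengths.

We use an elementary covering fact. If $M\ge1$ and a matrix has $s_j\le M$ for all $j$, then

$$\text{its image of a ball of radius }\rho\text{ splits into at most }C_nM\text{ sets of diameter}\le\rho/2.\tag{6}$$

To see this, enclose the image in a box along its principal axes and cut the box into cubes.

**Lemma 1** For every $\eta>0$ there are $C,\rho_0>0$ with the following properties.

(a) For $\mu\le\mu_0$, every $\mu$-solution satisfies $\|x(t_0+t)-\varphi_t(x(t_0))\|\le C\mu e^{(\Lambda+\eta)t}$.

(b) Let $\rho\le\rho_0$. The orbit pieces of duration $T$ that start in a given set of diameter $\rho$ and stay within $\rho_0$ of $\Omega$ are covered by $Ce^{(\Lambda+\eta)T}$ balls of radius $\rho$.

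**Proof** Choose $T_1$ such that $C_n\max(1,s_j(D\varphi_{T_1}))\le e^{(\Lambda+\eta)T_1}$ near $\Omega$ for all $j$.

While the error in (a) is at most $\rho_0$, each period $T_1$ multiplies it by at most $e^{(\Lambda+\eta)T_1}$ and adds $O(\mu)$. Once the resulting bound exceeds $\rho_0$, boundedness of $\Omega$ gives (a) with a larger $C$.

By (6) and Taylor's formula, a set of small diameter $\rho'$ near $\Omega$ splits into $e^{(\Lambda+\eta)T_1}$ parts whose images under $\varphi_{T_1}$ have diameter at most $\rho'$. Split the initial set into parts of diameter $\rho'=\rho e^{-LT_1}$ and iterate. This gives (b). ∎

**Theorem 2** Let Assumption 3 hold and let $H<R\le\Lambda$. If

$$0<\gamma<\frac{R-H}{R-H+n(\Lambda-R)},\tag{7}$$

then $h^*(\mu,R)\le2\mu^\gamma$ for all small $\mu$.

**Proof** Condition (7) reads $n\gamma(\Lambda-R)<(1-\gamma)(R-H)$. Since $\Lambda(R-H)\le R(\Lambda-H)$, it implies

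$$P:=(1-\gamma)H+\gamma\Lambda<R,\qquad \frac{n\gamma(\Lambda-R)}{R(\Lambda-H)}<\frac{1-\gamma}{\Lambda}.\tag{8}$$

Fix a small $\varepsilon>0$, then take $\mu$ small, and put

$$m=\ln\frac1\mu,\quad h=\mu^\gamma,\quad b=\lceil\varepsilon m\rceil,\quad r=\mu be^{Lb},\quad J=\Big\lceil\frac{n}{\varepsilon(R-P)}\Big\rceil.$$

Then $h=r^{\gamma'}$ with $\gamma'=\gamma+O(\varepsilon)<1$. Constants $C$ may depend on $\varepsilon$ but not on $\mu$. Constants in $O(\cdot)$ depend on neither.

A *segment* is an orbit piece of duration $b$ starting in $\Omega$. By Gronwall's inequality, on any time block of length $b$ a $\mu$-solution is within $r$ of the segment with the same initial point. Let $N(Y,\rho)$ be the least number of balls of radius $\rho$ that cover a set $Y$.

*Step 1: polynomial patches.* We use the Yomdin-Gromov reparametrization theorem for the $C^\infty$ map $\varphi_1$.[16-18] For every $\eta>0$ and every sufficiently large $k$, it provides $\varepsilon_0>0$ and $C$, independent of $b$, with the following property. The initial points of the segments within $3\varepsilon_0$ of a given segment are covered by the images of at most $Ce^{\eta b}$ maps $\psi:[0,1]^n\to\mathbb R^n$, and all derivatives of orders $1,\dots,k$ of $\varphi_t\circ\psi$ are bounded by $C$ for $0\le t\le b$.

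Take $\eta=\varepsilon/4$ and $k\ge4n/\varepsilon^2$. Choose a maximal $\varepsilon_0$-separated set of segments, called centers. There are at most $Ce^{(H+\eta)b}$ of them. For each center, cut the domains of its maps $\psi$ into cubes of side about $\mu^{1/k}/C$. Keep the cubes that represent some segment within $\varepsilon_0$ of the center.

On each cube replace the curve-valued map $(\varphi_t\circ\psi)_{0\le t\le b}$ by its Taylor polynomial of degree $k-1$. The error is at most $\mu$. Call the image of this polynomial a *patch*. A patch has diameter $o(1)$ and lies in a linear space of dimension at most $C$. Every segment is within $\mu$ of a patch, and the number of patches is at most

$$Ce^{(H+2\eta)b}\mu^{-n/k}\le e^{(H+\varepsilon)b}.$$

The patches that meet a ball of radius $5h$ belong to centers within $3\varepsilon_0$ of each other. These centers are $\varepsilon_0$-separated and lie in $Ce^{\eta b}$ uniformly Lipschitz images of a cube, so there are at most $Ce^{\eta b}$ of them. Hence the ball meets at most $Ce^{2\eta b}\mu^{-n/k}\le e^{\varepsilon b}$ patches.

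*Step 2: counting disturbed trajectories.* Fix $z\in\Omega$ and $1\le j\le J$, and put $T=jb$. To each sequence of $j$ patches associate a set $Y$ of $j$-tuples of curves, one from each patch. The first curve must start within $3h$ of $z$, and each later curve must start within $3r$ of the end of its predecessor. On $[0,T]$, every $\mu$-solution starting within $2h$ of $z$ is within $2r$ of the union $\mathcal Y$ of these sets.

Each curve in a patch is within $\mu$ of an orbit piece staying near $\Omega$. Applying Lemma 1(b) block by block gives

$$N(\mathcal Y,\rho)\le C(h/\rho)^ne^{(\Lambda+\varepsilon)T},\qquad \rho\in\{r,h\}.\tag{9}$$

We claim that each $Y$ satisfies

$$N(Y,h)\le C\,N(Y,r)^{\gamma'}.\tag{10}$$

The set $Y$ lies in a space of bounded dimension. By John's theorem its norm may be taken Euclidean, at the cost of constants. Let $V_i(Y)$ be the $i$th Vitushkin variation, that is, the integral over affine planes of codimension $i$ of the number of components of their intersection with $Y$. The Vitushkin-Ivanov inequality states that $N(Y,h)\le C\sum_iV_i(Y)h^{-i}$.[19]

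Now $Y$ is the image, under a polynomial of bounded degree, of a set given by boundedly many polynomial inequalities of bounded degree. Its plane sections therefore have at most $C$ components.[19] The planes of codimension $i$ that meet a ball of radius $\rho$ have measure $C\rho^i$. So $V_i(Y)\le C\rho^iN(Y,\rho)$ for every $\rho$. Taking $\rho=1$ and $\rho=r$ gives

$$V_ih^{-i}=V_i^{1-\gamma'}(V_ir^{-i})^{\gamma'}\le C\,N(Y,r)^{\gamma'},$$

which proves (10).

By Step 1 there are at most $e^{(H+\varepsilon)T}$ sets $Y$, and a ball of radius $r$ meets at most $e^{\varepsilon T}$ of them. Summing (10) and using Hölder's inequality, we obtain

$$N(\mathcal Y,h)\le Ce^{(1-\gamma')(H+\varepsilon)T}\big(e^{\varepsilon T}N(\mathcal Y,r)\big)^{\gamma'}.$$

Together with (9), this yields

$$\ln N(\mathcal Y,h)\le\min\{\Lambda T,\ PT+n\gamma(1-\gamma)m\}+O(\varepsilon m).\tag{11}$$

*Step 3: the code.* Choose a maximal $h$-separated set of segments, called *letters*. By Step 1 and the bounded dimension of the patches, a ball of radius $4h$ contains at most $Ce^{\varepsilon b}$ letters. Call a word *admissible* if some $\mu$-solution is within $2h$ of its successive letters on successive blocks.

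For a nonempty admissible word $w$, let $E_j(w)$ be the number of its admissible extensions by $j$ letters. Apply Step 2 with $z$ the endpoint of $w$. Then $E_j(w)\le(Ce^{\varepsilon b})^jN(\mathcal Y,h)$, so $\ln E_j(w)$ also obeys the bound (11). Put $R'=R-\varepsilon$. Since $(R-P)Jb\ge nm$, we have $E_J(w)\le e^{R'Jb}$ for small $\varepsilon$. Define

$$Z(w)=\sum_{j=0}^{J-1}E_j(w)e^{-R'jb}\ge1.$$

Summing over the admissible next letters $a$ gives

$$\sum_aZ(wa)=e^{R'b}\sum_{j=1}^{J}E_j(w)e^{-R'jb}\le e^{R'b}Z(w).$$

By Kraft's inequality, given $w$ there is a prefix code for $a$ whose lengths, in natural units, are at most

$$R'b+2\ln2+\ln Z(w)-\ln Z(wa).\tag{12}$$

The two lines in (11) cross at $T=n\gamma m/(\Lambda-H)$. Since $P<R\le\Lambda$,

$$\ln Z(w)\le Z_*:=\frac{n\gamma(\Lambda-R)}{\Lambda-H}\,m+O(\varepsilon m).$$

Put $W=(1-\gamma)m/(\Lambda+\varepsilon)-2b$. At time $W$ before each block begins, the coder forecasts that block with the flow. By Lemma 1(a) the forecast error is at most $h$. The coder picks a letter within $h$ of the forecast and queues its codeword. The first letter is sent by its full index. The resulting word is admissible, because the true solution is within $2h$ of it.

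The lengths (12) telescope. Any $j$ consecutive codewords after the first have total length at most $(R-\varepsilon/2)jb+Z_*$. Thus the initial backlog clears, and thereafter each codeword arrives within time $b+\tau+Z_*/R$ of being queued. By (8) this is less than $W$ for small $\varepsilon$. Eventually every letter arrives before its block begins, and the decoder outputs it with error at most $2h$. ∎

**Theorem 3** Let Assumption 3 hold. If $\Lambda_2<R\le\Lambda$, then $h^*(\mu,R)=O(\mu^\gamma)$ for every $0<\gamma<R/\Lambda$. If $R>\Lambda$, then $h^*(\mu,R)=O(\mu)$.

**Proof** Suppose first that $R\le\Lambda$, and choose $R_1$ with $\max(\Lambda_2,\gamma\Lambda)<R_1<R$.

*Step 1: equilibria.* Call an equilibrium in $\Omega$ *fast* if the largest real part $\lambda$ of its eigenvalues is at least $R_1$, and *slow* otherwise. The two largest real parts have sum at most $\omega_2<R_1$. At a fast equilibrium, therefore, $\lambda\le\Lambda$ is a simple real eigenvalue and all other real parts are less than $R_1-\lambda\le0$. Fast equilibria are thus isolated saddles. They form a closed set, so they are finite in number, and the slow equilibria form a compact set.

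On this compact set, $s_j(D\varphi_{T_1})<e^{R_1T_1}$ for all $j$ and some $T_1$. By continuity and submultiplicativity, it has an open neighborhood $V'$ such that

$$s_j(D\varphi_t)\le Ce^{R_1t},\qquad 1\le j\le n,\tag{13}$$

along orbits that stay in $V'$. For $j\ge2$, (13) holds on all of $\Omega$.

Near a fast saddle, straighten the stable and unstable manifolds by smooth coordinates $(\xi,\zeta)\in\mathbb R\times\mathbb R^{n-1}$. Then

$$\dot\xi=p_1(\xi,\zeta)+O(\mu),\qquad\dot\zeta=p_2(\xi,\zeta)+O(\mu),\qquad p_1(0,\zeta)=0,\quad p_2(\xi,0)=0.$$

Choose $\lambda_-<\lambda<\lambda_+$ close to $\lambda$ and put $\nu=\lambda_+-R_1$. Since $R_1>\gamma\lambda$, we can arrange that $0<\nu\le(1-\gamma)\lambda_-$ and that the stable eigenvalues have real parts below $-\nu$. After a linear change of $\zeta$, on a small box $U'=\{|\xi|,\|\zeta\|\le2\rho\}$ we have

$$\lambda_-\le\partial_\xi p_1\le\lambda_+,\quad v^T(\partial_\zeta p_2)v\le-\nu\|v\|^2,\quad\|\partial_\zeta p_1\|\le C_0\rho,\quad\|\partial_\xi p_2\|\le C_0\|\zeta\|,\tag{14}$$

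and the symmetric part of the full Jacobian is at most $\lambda_+$. Here and below, $C_0$ denotes constants independent of $\rho$. Take the boxes $U'$ and the set $V'$ pairwise disjoint.

*Step 2: cells and moves.* We shall fix a large period $T$, then a large $K$, and put $r=K\mu$ with $\mu$ small. Constants $C$ are independent of $T$, $K$ and $\mu$, while $C_T$ may depend on $T$.

A *round cell* is a subset of $\Omega$ of diameter at most $r$. A *long cell* is a subset of $\Omega\cap U'$ on which $\zeta$ varies by at most $r$ and $\xi$ by at most $\ell$, where $\ell\ge r$ satisfies, at every point of the cell,

$$\ell\|\zeta\|\le r,\qquad \ell\le r^\gamma\max(|\xi|,r)^{1-\gamma}.\tag{15}$$

Every cell has diameter at most $Cr^\gamma$. The value $\ell=r$ always satisfies (15). A set that meets these requirements up to a constant factor splits into $C$ cells: divide $\ell$ by that factor, but not below $r$. In particular, a round cell in $U'$ splits into $C$ long cells.

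A *move* of duration $t\in[0,T]$ assigns to a cell a list of cells. Every $\mu$-solution that is in the given cell at a time $t_0$ must be in a listed cell at time $t_0+t+s$. The small *shift* $s$ may depend on the solution. We need five moves.

(M1) *A long cell whose solutions stay in $U'$ for time $t$ moves to $Ce^{R_1t}$ long cells, without shift.*

Take $t_0=0$. The values $\xi(t)$ lie in an interval of length $C\ell e^{\lambda_+t}$. We cut it into pieces and attach a new length $\ell'$ to each piece.

If $|\xi|\ge r$ on the whole cell, use $Ce^{R_1t}$ pieces of length $\ell'=\ell e^{\nu t}$. For large $K$, (14) gives $|\xi(t)|\ge\frac12e^{\lambda_-t}|\xi(0)|$.

Otherwise (15) forces $\ell=r$, and $|\xi(t)|\le Cre^{\lambda_+t}$. Cut at the points

$$\pm r\,i^{\lambda_+/R_1},\qquad i=0,1,\dots,\lceil Ce^{R_1t}\rceil.$$

For the $i$th piece on either side, $i\ge1$, put $\ell'=r\,i^{\nu/R_1}$. This piece has length at most $C\ell'$, and on it $\max(|\xi|,r)\ge r\,i^{\lambda_+/R_1}/C$.

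In both cases $r\le\ell'\le C\ell e^{\nu t}$. Since $\nu\le(1-\gamma)\lambda_-$, the second condition in (15) holds for $\ell'$ up to a constant. Also $\|\zeta(s)\|\le(r/\ell)e^{-\nu s}+C\mu$, so

$$\|\zeta(s)\|\,\ell'e^{-\lambda_-(t-s)}\le Cr,\qquad0\le s\le t.\tag{16}$$

At $s=t$ this is the first condition in (15), up to a constant.

It remains to bound the spread of $\zeta$. Take two solutions that end in the same piece, and let $\Theta=\max_{[0,t]}\|\Delta\zeta\|$, where $\Delta$ denotes their difference. Integrating the $\xi$-equation backward and using (14) gives

$$|\Delta\xi(s)|\le C\ell'e^{-\lambda_-(t-s)}+C_0(\rho\Theta+\mu).$$

The $\zeta$-equation gives

$$\frac{d}{ds}\|\Delta\zeta\|\le-\nu\|\Delta\zeta\|+C_0\big(\|\zeta\|\,|\Delta\xi|+\mu\big).$$

With (16), these imply $\Theta\le Cr+C_0\rho^2\Theta$. For small $\rho$ we get $\Theta\le Cr$. Each piece therefore yields at most $C$ long cells.

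(M2) *A round cell containing a point $c$ whose orbit stays in $V'$ for time $t$ moves to $Ce^{R_1t}$ round cells, without shift.*

For $|s|\le C_Tr$, Taylor's formula and Gronwall's inequality give

$$x(t_0+t+s)=\varphi_t(c)+D\varphi_t(c)(x(t_0)-c)+s\,p(\varphi_t(c))+\mathcal E,\tag{17}$$

where $\|\mathcal E\|\le C_T(\mu+r^2)\le r/4$. Take $s=0$ and apply (6) and (13).

(M3) *Fix $v_0>0$. A round cell containing a point $c$ with $\|p(\varphi_t(c))\|\ge v_0$ moves to $Ce^{R_1t}$ round cells, with shift at most $r^\gamma$.*

In (17), choose $s$ to cancel the component of the linear term along $p(\varphi_t(c))$. Then $|s|\le C_Tr\le r^\gamma$. The matrix $D\varphi_t(c)$ is replaced by $\Pi D\varphi_t(c)$, where $\Pi$ is the orthogonal projection onto $p(\varphi_t(c))^\perp$. Since $D\varphi_t(c)p(c)=p(\varphi_t(c))$, comparing the volumes spanned with and without this vector gives

$$s_j(\Pi D\varphi_t(c))\le\frac{\|p(c)\|}{\|p(\varphi_t(c))\|}\,s_{j+1}(D\varphi_t(c))\le Ce^{R_1t},\qquad1\le j<n.$$

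Also $s_n(\Pi D\varphi_t(c))=0$, so (6) applies.

(M4) *A long cell close to the boundary of the box $\{|\xi|,\|\zeta\|<\rho\}$ moves to $C$ round cells, with duration zero and shift at most $Cr^\gamma$.*

If some point of the cell has $\|\zeta\|\ge\rho/2$, then $\ell\le2r/\rho$ and splitting suffices. Otherwise $|\xi|\ge\rho/2$ on the cell. Fix a value $\xi_0$ taken there. Every solution through the cell crosses $\xi=\xi_0$ within time $C\ell$, forward or backward. Meanwhile $\|\dot\zeta\|\le Cr/\ell$ by (15). The crossing points thus form a set of diameter at most $Cr$.

(M5) *A round cell moves to a bounded number of round cells, with duration zero and any shift $ir^\gamma$, $|i|\le C$, that the coder chooses.*

Over such a short time, solutions from the cell remain within $2r$ of each other.

*Step 3: the code.* Let $U$ be the union of the open boxes $\{|\xi|,\|\zeta\|<\rho\}$. Let $V$ be an open neighborhood of the slow equilibria with compact closure in $V'$. Choose $v_0>0$ with $\|p\|\ge2v_0$ on $\Omega\setminus(U\cup V)$.

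We construct cells $S_k$ such that

$$x(kT+\theta_k)\in S_k,\qquad|\theta_k|\le r^\gamma,$$

and such that $S_k$ is within $C_Tr^\gamma$ of $U$ if it is long. Take $S_1$ from a fixed partition of $\Omega$ into round cells, with $\theta_1=0$.

Given $S_k$, pick $c_k\in S_k$ by a fixed rule and follow its orbit for time $T$. If the orbit stays in $U$, apply (M1). If it stays in $V$, apply (M2). Otherwise let $t'\le t''$ be its first and last times outside $U\cup V$, and proceed as follows.

1. If $t'>0$, apply (M1) or (M2) on $[0,t']$.
2. If the cell is long, apply (M4).
3. Apply (M3) on $[t',t'']$.
4. Use (M5) to bring the accumulated shift, including $\theta_k$, back into $[-r^\gamma,r^\gamma]$.
5. If $t''<T$, apply (M1) or (M2) on $[t'',T]$.

Round cells are split into long ones before (M1). All cells involved stay within $C_Tr^\gamma$ of the orbit of $c_k$, so the hypotheses of the moves hold for small $\mu$.

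The durations add up to $T$, so there are at most $Ce^{R_1T}$ possibilities for $S_{k+1}$. Fix $T$ so large that this number is at most $e^{RT}/8$. The index of $S_{k+1}$, given $S_k$, then has fewer bits than the channel carries in one period. Hence the backlog caused by sending $S_1$ clears.

The coder knows $S_k$ at time $kT+1$, and for large $k$ the decoder knows it at time $(k+1)T+1$. During the following period the decoder outputs $\varphi_{t-kT}(c_k)$. The error is at most $C_Tr^\gamma=O(\mu^\gamma)$.

If $R>\Lambda$, take $\Lambda<R_1<R$. Then (13) holds on all of $\Omega$, so (M2) alone suffices. All cells are round, there are no shifts, and the error is $O(\mu)$. ∎

**Theorem 4** Let Assumptions 3 and 4 hold. For small $\mu$, and with constants $c>0$ independent of $\mu$:

(a) $h^*(\mu,R)\ge c\mu$.

(b) If $\omega_1>0$, then $h^*(\mu,R)\ge c\mu^\gamma$ for every $\gamma>R/\omega_1$.

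(c) If $R<\Lambda$, then $h^*(\mu,R)\ge c\mu^{1-\kappa(\Lambda-R)}$, where $\kappa>0$ depends only on $p$ and $\Omega$.

These bounds also hold for codes that use the service bits.

**Proof** Put $c_0=1/(1+L)$. The curves $\varphi_t(z)+tv$, $0\le t\le1$, show that every point within $c_0\mu$ of $\varphi_1(z)$ can be reached from $z\in\Omega$ in unit time. By Assumption 4, any point of $A$ can then be reached from any point of $\Omega$ at arbitrarily late times. To do so, approach $A$, step onto the dense orbit, and leave it near the target.

Suppose a code has $\limsup\|x-\hat x\|<h$ for all $\mu$-solutions. We claim that for all $z\in A$ and $T\ge0$,

$$\varphi_T\big(B(z,c_0\mu)\big)\text{ is covered by at most }4e^{R(T+1)}\text{ balls of radius }h.\tag{18}$$

Assume this fails for some $z$ and $T$. Steer the drive to $\varphi_{-1}(z)\in A$ at a late time $t_0$. At most $(T+1)/\tau+2$ bits, service bits included, are sent in $(t_0,t_0+T+1]$. So $\hat x(t_0+T+1)$ has at most $4e^{R(T+1)}$ possible values. Every point of the set in (18) is reachable at that time, so some continuation has error above $h$. Repeating this forever gives a contradiction.

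Taking $T=0$ in (18) and comparing volumes proves (a).

Since $\varphi_t(\Omega)$ shrinks to $A$, submultiplicativity gives

$$\max_As_j(D\varphi_T)\ge e^{\omega_jT}\quad\text{for all }T.\tag{19}$$

Thus $\omega_1$ is also the maximal growth rate on $A$. Such a maximal rate is the top Lyapunov exponent of some ergodic measure.[20] Let $0<\lambda<\omega_1$. The unstable manifold theorem[21] gives a point $z\in A$ and a nontrivial arc $\Gamma$ through it such that $\|\varphi_{-T}(w)-\varphi_{-T}(z)\|\le Ce^{-\lambda T}$ for $w\in\Gamma$ and $T\ge0$. Choose $T$ with $Ce^{-\lambda T}=c_0\mu$ and apply (18) at $\varphi_{-T}(z)$. Since $\Gamma$ is connected,

$$8he^{R(T+1)}\ge\operatorname{diam}\Gamma.$$

Hence $h\ge c\mu^{R/\lambda}$, which proves (b).

For (c), take $K>0$ with $\|D^2\varphi_T\|\le Ce^{KT}$ on $\Omega$, and let $e^{KT}=1/\mu$. Choose $j$ with $\omega_j=\Lambda$ and a point $z$ attaining the maximum in (19). The ball $B(z,c_0\mu)$ is reachable, so it lies in $\Omega$. On it, $\varphi_T$ is within $C\mu$ of its linearization. Project onto the $j$ longest axes of the linear image and compare volumes in (18):

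$$(c_0\mu)^je^{\Lambda T}\le4e^{R(T+1)}(h+C\mu)^j.$$

This gives (c) with $\kappa=1/(nK)$. ∎

**Corollary 1** Under Assumptions 3 and 4, if $\Lambda>0$ and $R>\Lambda_2$, then

$$\lim_{\mu\to0}\frac{\ln h^*(\mu,R)}{\ln\mu}=\min\Big(1,\frac R\Lambda\Big).\tag{20}$$

**Proof** If $R<\Lambda$, then $\Lambda_2<\Lambda$ and so $\Lambda=\omega_1$. Apply Theorems 3 and 4(b). If $R\ge\Lambda$, apply Theorems 3 and 4(a). ∎

**Remark 3** By Theorem 1, every upper bound above holds for the model-free controller with $\mu=L_d+(L+1/\tau)\delta$. For $\delta=O(L_d)$ this controller attains the exponent (20), and no controller can improve it.

**Remark 4** The linear bound for $R>\Lambda$ is essentially the argument of Matveev and Pogromsky.[10,12] The new range is $H<R\le\Lambda$. Theorem 2 shows that every rate above $H$ is robust with a power law. Theorems 2 and 4(c) show that, when $H<\Lambda$, the exponent falls short of 1 by an amount of exact order $\Lambda-R$ as $R\uparrow\Lambda$.

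**Remark 5** Sending the index of a forecast orbit is standard.[9,10] The weight $Z$ is modeled on the approximate eigenvectors of constrained coding.[22] The nonuniform cut in (M1) is akin to logarithmic quantization.[23]

## 5 Illustrative example

As in Ref.[2], take the Lorenz drive

$$p(x)=\Big(10(x_2-x_1),\ \ 28x_1-x_2-x_1x_3,\ \ x_1x_2-\tfrac83x_3\Big)^T$$

and the Chen response with arbitrary unknown parameters. Both fields are polynomial, so Assumption 2 holds. For $S=x_1^2+x_2^2+(x_3-38)^2$, the undisturbed drive satisfies

$$\tfrac12\dot S=-10x_1^2-x_2^2-\tfrac83x_3(x_3-38)\le-S+1541.$$

Hence $\Omega=\{S\le1600\}$ satisfies Assumption 3.

The growth rates are found by Leonov's change of variables, which is also the basis of known entropy and dimension estimates.[24,25] Let $a^2=90/263$. For a variation $\Delta x$ put $v=(\Delta x_1/a,\ \Delta x_2-\Delta x_1/6,\ \Delta x_3)^T$. Then

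$$\dot v=\begin{pmatrix}-25/3&10/a&0\\10/a-ax_3&-8/3&-x_1\\a(x_2+x_1/6)&x_1&-8/3\end{pmatrix}v.$$

The symmetric part has middle eigenvalue $-8/3$ and extreme eigenvalues $\frac12(-11\pm\sqrt{1201+Q})$, where

$$Q=a^2\big[x_3^2+(x_2+x_1/6)^2\big]-40x_3.$$

Let $\langle\cdot\rangle$ denote the average over $[0,T]$ along an orbit in $\Omega$. Averaging the derivatives of $x_1^2$, $x_3$ and $x_2^2+x_3^2$ gives, up to a uniform error $O(1/T)$,

$$\langle x_1^2\rangle=\langle x_1x_2\rangle=\tfrac83\langle x_3\rangle,\qquad\langle x_2^2+\tfrac83x_3^2\rangle=28\langle x_1^2\rangle.$$

Therefore

$$\langle Q\rangle\le\Big[a^2\Big(28+\frac13+\frac1{36}\Big)-15\Big]\langle x_1^2\rangle+O(1/T)\le O(1/T).$$

The growth rate of $s_j$ is at most the average sum of the $j$ largest eigenvalues of the symmetric part. By concavity of the square root, $\omega_1\le\frac12(\sqrt{1201}-11)$ and $\omega_2\le\frac12(\sqrt{1201}-11)-\frac83$. Both values are attained at the origin, and $\omega_3=-41/3$. Thus

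$$\Lambda=\frac{\sqrt{1201}-11}{2}\approx11.83,\qquad\Lambda_2=\Lambda-\frac83\approx9.16.$$

These rates correspond to about 17.06 and 13.22 bits per unit time.

Tucker proved that the Lorenz flow has a transitive attractor containing the origin.[26] A small sublevel set of a smooth Lyapunov function of this attractor lies in $\Omega$, satisfies Assumptions 3 and 4, and has the same $\omega_1$. Since $h^*$ cannot decrease when the set of initial states is enlarged, the lower bounds hold for $\Omega$ too.

**Case 1** Above $\Lambda$, for example at 18 bits per unit time, $h^*$ lies between two constant multiples of $\mu$.

**Case 2** For $\Lambda_2<R\le\Lambda$, we have $h^*=\mu^{R/\Lambda+o(1)}$. At 15 bits per unit time the exponent is about 0.879.

**Case 3** For $H<R\le\Lambda_2$, every exponent below $(R-H)/(R-H+3(\Lambda-R))$ is attainable, and no exponent above $R/\Lambda$ is.

In each case the disturbance may be any sufficiently small bounded parameter perturbation or external signal. The controller of Section 3 achieves the upper bounds, in the sense of Remark 3, without knowing either system.

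## 6 Conclusions

Two different unknown chaotic systems can be synchronized over a finite-rate channel with essentially the ultimate bound available to a fully informed designer. For smooth drives this bound decays at least as a power of the disturbance size at every rate above the topological entropy. On a transitive attractor its exact exponent is $\min(1,R/\Lambda)$ for $R>\Lambda_2$, which includes an explicit range of fractional exponents for the Lorenz system. For $H<R\le\Lambda_2$ the upper and lower exponents do not match in general. The results are asymptotic: the learning time is not bounded, and the stored graph and its code may be very large.
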